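# The Sheena–Takemura eigenvalue estimator is inadmissible: a short disproof and a corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Sheena and Takemura (arXiv:0908.1701) asserts that a certain estimator of the eigenvalues of a normal covariance matrix is admissible under scale-invariant squared error loss. No simpler proof can be given, because the theorem is false. For every dimension $p\ge2$ and all degrees of freedom $\nu\ge p$, we give an explicit estimator with strictly smaller risk at every covariance matrix. We locate the error in the original argument. We then give a short proof of a corrected theorem, which provides an admissible, scale-equivariant estimator with bounded risk for all $\nu\ge p\ge2$.

## 1. Setting and results

Let $S\sim W_p(\nu,\Sigma)$ with $\nu\ge p\ge2$. Let $l_1\ge\dots\ge l_p$ and $\lambda_1\ge\dots\ge\lambda_p>0$ be the eigenvalues of $S$ and $\Sigma$. The risk of an estimator $d$ is
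$$
R(d,\Sigma)=E_\Sigma\sum_{i=1}^p(d_i/\lambda_i-1)^2 .
$$
Put $t_i=1/\lambda_i$, so that $t$ ranges over the cone $\mathcal T=\{0<t_1\le\dots\le t_p\}$. For a vector $x$ and a number $c$, write $x^c=\prod_jx_j^c$. With $\mu$ the Haar probability measure on $O(p)$, set
$$
F(t|l)=\int_{O(p)}\exp\Big(-\frac12\sum_{i,j}t_il_jh_{ij}^2\Big)\,d\mu(H),
\qquad \partial_i=\frac{\partial}{\partial t_i}.
$$

### Previous work

Sheena and Takemura [1] credit Dey (1988) and Jin (1993) with improvements on the traditional estimators under unscaled quadratic loss. For the loss above, they introduce
$$
\psi_i^*(l)=-\frac{2}{\nu+2}\,
\frac{\int_{\mathcal T}\partial_iF(t|l)\,t^{\nu/2-1}t_i^2\,dt}
{\int_{\mathcal T}F(t|l)\,t^{\nu/2-1}t_i^2\,dt},
\qquad 1\le i\le p. \tag{1}
$$
Their Theorem 1 states that $\psi^*$ is admissible. The argument follows Karlin's method and uses twelve lemmas, including a long asymptotic analysis of integrals over $O(p)$. I know of no other proof and no earlier correction.

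### What is new

**Theorem A (disproof).** *For any $\nu\ge p\ge2$, define*
$$
\psi_1^+=\max\Big\{\psi_1^*,\ \frac{l_1+\dots+l_p}{p\nu+2}\Big\},
\qquad \psi_i^+=\psi_i^*\quad(i\ge2).
$$
*Then, for every positive definite $\Sigma$,*
$$
R(\psi^*,\Sigma)-R(\psi^+,\Sigma)\ \ge\ \lambda_1^{-2}E_\Sigma(\psi_1^+-\psi_1^*)^2\ >\ 0 .
$$

Thus $\psi^*$ is inadmissible even among scale-equivariant estimators that use only the sample eigenvalues.

The aim of [1] was to find an admissible estimator. Constant estimators are trivially admissible, but they have unbounded risk and are not scale-equivariant. The next theorem has neither defect.

For $\beta\ge0$, define a prior on $\mathcal T$ and its generalized Bayes estimator by
$$
w(t)=\Big(1+\log\frac{t_p}{t_1}\Big)^{-\beta},\qquad
\pi(dt)=w(t)\,\frac{dt_1\cdots dt_p}{t_1\cdots t_p},
$$
$$
\delta_i^\beta(l)=
\frac{\int_{\mathcal T}t_i\,t^{\nu/2}F(t|l)\,\pi(dt)}
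{\int_{\mathcal T}t_i^2\,t^{\nu/2}F(t|l)\,\pi(dt)}. \tag{2}
$$
These integrals converge because $0<F(t|l)\le\exp(-l_p\sum_jt_j/2)$.

**Theorem B (corrected theorem).** *Let $\nu\ge p\ge2$ and $\beta\ge p-2$. Then $\delta^\beta$ is scale-equivariant, has bounded risk, and is admissible among all estimators based on $S$, including those that use the sample eigenvectors.*

For $\beta=0$, the prior is the measure used in the argument of [1]. It is also the eigenvalue part of the reference prior of Yang and Berger [10]. Section 3 shows that $\psi^*$ differs from $\delta^0$ exactly by the boundary terms of an integration by parts. For $p=2$, restoring those terms therefore repairs the theorem. For $p\ge3$ we also insert the logarithmic weight $w$.

I do not decide whether $\delta^\beta$ is admissible for $0\le\beta<p-2$, and I do not claim that $\delta^\beta$ dominates $\psi^*$.

### Credit for the methods

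Theorem A uses the truncation idea of Stein [2] and of Brewster and Zidek [3]. See [4] for its use with ordered scale parameters.

Theorem B uses a smooth-cutoff form of the admissibility arguments of Blyth [5], Karlin [6] and Stein [7]. Its underlying principle, that a prior with two-dimensional volume growth should give admissibility, is familiar from Brown [8] and from Brown and Fox [9]. Neither proof uses a lemma of [1].

## 2. Proof of Theorem A

Put
$$
n=p\nu,\qquad m=\frac{\operatorname{tr}S}{n+2},\qquad
g=\psi_1^+-\psi_1^*=(m-\psi_1^*)_+ .
$$

**Step 1: $g>0$ with positive probability.** Since $0\le\sum_jl_jh_{ij}^2\le l_1$, we have $0\le-\partial_iF\le l_1F/2$. By (1),
$$
0\le\psi_i^*(l)\le\frac{l_1}{\nu+2}.
$$
In particular, both risks are finite. Moreover $g>0$ on the open set
$$
\Big\{S:\ \frac{l_1}{\nu+2}<\frac{\operatorname{tr}S}{p\nu+2}\Big\}.
$$
This set contains the identity matrix, because $p\nu+2<p(\nu+2)$ for $p\ge2$. The Wishart density is positive on all positive definite matrices, so $E_\Sigma g^2>0$.

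**Step 2: a scaling identity.** From $F(t|cl)=F(ct|l)$, a change of variables in (1) gives $\psi^*(cl)=c\,\psi^*(l)$ for $c>0$. Hence $g(cS)=c\,g(S)$.

Let $Q=\operatorname{tr}(\Sigma^{-1}S)$. The substitution $S\mapsto S/c$ gives
$$
\int g(S)(\det S)^{(\nu-p-1)/2}e^{-cQ/2}\,dS
=c^{-(n+2)/2}\int g(S)(\det S)^{(\nu-p-1)/2}e^{-Q/2}\,dS .
$$
Since $0\le g\le m$, we may differentiate under the integral at $c=1$. This gives
$$
E_\Sigma[gQ]=(n+2)E_\Sigma g.
$$
As $\operatorname{tr}S\le\lambda_1Q$, it follows that
$$
E_\Sigma[gm]\le\lambda_1E_\Sigma g. \tag{3}
$$

**Step 3: comparison of risks.** Wherever $g>0$, we have $\psi_1^+=m$ and $\psi_1^*=m-g$. Therefore, everywhere,
$$
(\psi_1^*-\lambda_1)^2-(\psi_1^+-\lambda_1)^2=g^2+2g(\lambda_1-m).
$$
By (3), the last term has nonnegative expectation. The other coordinates are unchanged, so
$$
R(\psi^*,\Sigma)-R(\psi^+,\Sigma)\ge\lambda_1^{-2}E_\Sigma g^2>0.\qquad\blacksquare
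$$

## 3. The error in the original argument

This section is not needed for the proof of either theorem.

For $1\le i<p$, define the integral over a face of the cone
$$
B_i(l)=\int_{\{t\in\mathcal T:\ t_i=t_{i+1}\}}F(t|l)\,t^{\nu/2-1}t_i^2\prod_{j\ne i}dt_j>0,
$$
and put $B_0=B_p=0$. Integrating first in $t_i$ gives
$$
\int_{\mathcal T}\partial_i\big(F\,t^{\nu/2-1}t_i^2\big)\,dt=B_i-B_{i-1}.
$$
Consequently
$$
\psi_i^*=\delta_i^0-\frac{2}{\nu+2}\,
\frac{B_i-B_{i-1}}{\int_{\mathcal T}F\,t^{\nu/2-1}t_i^2\,dt}.
$$

Lemma 4 of [1] is meant to control these face terms for any estimator $\psi$ that dominates $\psi^*$. Take $\psi=\psi^+$ and $i=1$, and write $G(l)=l^{(\nu-p-1)/2}\prod_{j<k}(l_j-l_k)$. The lemma then implies that
$$
\int g(l)\,G(l)\,
\Big|\int_{\mathcal T\cap(a,b)^p}\partial_1\big(F\,t^{\nu/2-1}t_1^2\big)\,dt\Big|\,dl \tag{4}
$$
is at most a constant times $\sup_\Sigma(\lambda_1^{-2}E_\Sigma g^2)^{1/2}$, uniformly in $0<a<b<\infty$. This supremum is finite, since $g/\lambda_1\le Q/(n+2)$ and $Q\sim\chi_n^2$.

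Now let $a\to0$ and $b\to\infty$. By Fatou's lemma, the lower limit of (4) is at least $\int gGB_1\,dl$. The factors $g$, $G$ and $B_1$ are homogeneous in $l$ of degrees $1$, $n/2-p$ and $-n/2-1$. Their product has degree $-p$ and is positive on an open subset of $\mathbb R^p$, so its integral is infinite. Hence Lemma 4 of [1] is false.

The faulty step in its proof is the treatment of the Cauchy–Schwarz factor $E\prod_{s\ne i}\tilde x_{ss}^{2\gamma_s}$ as finite. The exponents $\gamma_s$ produced by Lemmas 2 and 3 of [1] are negative. In one of the terms, a multiple of a $\chi^2_{2\nu}$ variable is raised to the power $-2(\lfloor\nu\rfloor+1)$, and that moment is infinite.

## 4. Proof of Theorem B

Write $\delta=\delta^\beta$ and $\hat t=(1/l_1,\dots,1/l_p)\in\mathcal T$. The letter $C$ denotes positive constants that depend only on $p,\nu,\beta$. Scale equivariance follows from $F(t|cl)=F(ct|l)$ and the invariance of $\pi$ under $t\mapsto ct$.

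### 4.1 Standard facts

We use two textbook facts [11, Section 3.2]. Let $Z\sim W_p(\nu,I)$.

**Eigenvalue density.** If $L=\operatorname{diag}(l)$, the increasingly ordered eigenvalues of $L^{-1/2}ZL^{-1/2}$ have density on $\mathcal T$ proportional to
$$
t^{(\nu-p-1)/2}\prod_{j<k}(t_k-t_j)\,F(t|l). \tag{5}
$$

**Bartlett decomposition** (with the coordinates reversed). There are independent $X_j\sim\chi^2_{\nu-p+j}$ such that, for each $k$, the principal minor of $Z$ on the indices $k,\dots,p$ equals $X_k\cdots X_p$.

Our error terms will be bounded in terms of the random variable
$$
N=1+\operatorname{tr}Z+2\|\log Z\|_{\rm op}.
$$
All positive moments of $N$ are finite. Indeed, the eigenvalues of $Z$ lie between $\det Z/(\operatorname{tr}Z)^{p-1}$ and $\operatorname{tr}Z$, and chi-square variables and their absolute logarithms have all positive moments.

For any positive definite $\Gamma$,
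$$
\lambda_{\min}(Z)\,\Gamma\preceq\Gamma^{1/2}Z\Gamma^{1/2}\preceq\lambda_{\max}(Z)\,\Gamma .
$$
Let $z_j$ be the ratios of the correspondingly ordered eigenvalues of $\Gamma^{1/2}Z\Gamma^{1/2}$ and $\Gamma$. By the min–max principle, they lie between the extreme eigenvalues of $Z$. Hence
$$
z_j\le N,\qquad 1+2|\log z_j|\le N. \tag{6}
$$

### 4.2 The size of the estimator

**Lemma.** *For all $l$ and $i$, we have $0<\delta_i(l)\le Cl_i$.*

The idea is to exchange the roles of parameter and data, so that the integrals in (2) can be compared with Wishart expectations.

*Proof.* Fix $l$ and $i$. Put $z_j=t_jl_j$ and $V(t)=\prod_{j<k}(1-t_j/t_k)$. For $\alpha=1,2$, define
$$
A_\alpha=\int z_i^\alpha\,t^{\nu/2}F\,d\pi,\qquad
A'_\alpha=\int z_i^\alpha\,t^{\nu/2}F\,V\,d\pi .
$$
Then $\delta_i/l_i=A_1/A_2>0$.

Since $V\le1$, we have $A_2\ge A_2'$. To bound $A_1$, substitute $s_j=2^{j-p}t_j$. This maps $\mathcal T$ into itself and preserves $\prod_jdt_j/t_j$. Moreover,
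$$
V(s)\ge2^{-p(p-1)/2},\qquad F(t|l)\le F(s|l),\qquad
t_i\,t^{\nu/2}w(t)\le C\,s_i\,s^{\nu/2}w(s).
$$
Thus $A_1\le CA_1'$, and it suffices to bound $A_1'/A_2'$.

Put $\rho_j=(p+1)/2-j$. Then
$$
t^{\nu/2-1}V(t)=t^{(\nu-p-1)/2}\prod_{j<k}(t_k-t_j)\prod_jt_j^{\rho_j}.
$$
By (5), after cancelling factors that depend only on $l$,
$$
\frac{A_1'}{A_2'}=\frac{E[z_iY]}{E[z_i^2Y]},
\qquad Y=\frac{w(t)}{w(\hat t)}\prod_jz_j^{\rho_j}, \tag{7}
$$
where $t$ is now the increasing vector of eigenvalues of $L^{-1/2}ZL^{-1/2}$.

The $z_j$ satisfy (6), with $\Gamma=L^{-1}$. The nonnegative numbers $\log(t_p/t_1)$ and $\log(\hat t_p/\hat t_1)$ differ by $|\log(z_p/z_1)|\le N-1$. Therefore
$$
N^{-\beta}\le w(t)/w(\hat t)\le N^\beta .
$$
Together with (6), this bounds the denominator in (7) below by $Ee^{-CN}$, a positive number independent of $l$.

For the numerator, Cauchy interlacing shows that a principal minor of order $p-k+1$ is at most the product of the $p-k+1$ largest eigenvalues. Applied to the indices $k,\dots,p$ of $L^{-1/2}ZL^{-1/2}$, this gives
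$$
z_k\cdots z_p\ge X_k\cdots X_p,
$$
with equality for $k=1$. Hence
$$
\prod_jz_j^{\rho_j}
=(z_1\cdots z_p)^{(p-1)/2}\prod_{k=2}^p(z_k\cdots z_p)^{-1}
\le\prod_jX_j^{\rho_j}.
$$
The numerator in (7) is therefore at most $E[N^{1+\beta}\prod_jX_j^{\rho_j}]$, which does not depend on $l$.

It remains to see that this is finite. We have $EX_j^{q\rho_j}<\infty$ whenever $q\rho_j+(\nu-p+j)/2>0$. At $q=1$ the left side equals $(\nu+1-j)/2>0$, so the condition holds for all $j$ with some $q>1$. Independence of the $X_j$ and Hölder's inequality finish the proof. $\square$

### 4.3 Bounded risk

Return to the sampling model and write $S=\Sigma^{1/2}Z\Sigma^{1/2}$. The ratios $z_j=t_jl_j=l_j/\lambda_j$ satisfy (6), now with $\Gamma=\Sigma$.

Define the vector $v$ by $v_i=1-t_i\delta_i$. The loss of $\delta$ is $|v|^2$, and the Lemma gives
$$
|v|\le CN. \tag{8}
$$
The law of $N$ does not depend on $\Sigma$, so the risk is bounded.

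### 4.4 Admissibility

By convexity of the loss, it suffices to consider nonrandomized competitors. Suppose that $d=d(S)$ satisfies $R(d,\Sigma)\le R(\delta,\Sigma)$ for all $\Sigma$. We show that $d=\delta$ almost everywhere.

**Step 1: the risk inequality.** Let $\mathbb E_t$ denote expectation when $\Sigma^{-1}=H'\operatorname{diag}(t)H$, with $H\sim\mu$ independent of $Z$. Under $\mathbb E_t$, the matrix $S$ has density
$$
c_{p,\nu}\,(\det S)^{(\nu-p-1)/2}\,t^{\nu/2}F(t|l). \tag{9}
$$
Put $u_i=t_i(d_i-\delta_i)$ and $D(t)=\mathbb E_t|u|^2$. Averaging the risk inequality over $H$ gives $\mathbb E_t|u-v|^2\le\mathbb E_t|v|^2$. Hence $D(t)\le4\,\mathbb E_t|v|^2\le C$, and expanding the square gives
$$
D(t)\le2\,\mathbb E_t\langle u,v\rangle. \tag{10}
$$
By (8) and the Cauchy–Schwarz inequality, we also have
$$
\mathbb E_t\big[N^6|u||v|\big]\le C\sqrt{D(t)}\le C. \tag{11}
$$

**Step 2: a cutoff.** Let $r(t)=1+\max_j|\log t_j|$. On the set $\{r\le x\}$, we have $\log t_1\in[-x,x]$ and $y=\log(t_p/t_1)\in[0,2x]$. Each of the other $p-2$ logarithms lies in an interval of length $y$. Since $\beta\ge p-2$,
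$$
\pi\{r\le x\}\le2x\int_0^{2x}\frac{y^{p-2}}{(1+y)^\beta}\,dy\le4x^2 .
$$
For $0<\varepsilon\le1$, put
$$
\phi=\big(r^{-\varepsilon}-\tfrac12\big)_+,\qquad
\eta=\varepsilon\,r^{-1-\varepsilon}.
$$
The function $\phi$ is bounded and vanishes outside a set of finite $\pi$-measure. Also
$$
\int\eta^2\,d\pi
=\varepsilon^2(2+2\varepsilon)\int_1^\infty\pi\{r\le x\}\,x^{-3-2\varepsilon}\,dx
\le8\varepsilon. \tag{12}
$$

Write $\hat r=r(\hat t)$ and $\hat\phi=\phi(\hat t)$. These depend only on the data. By (6), $|r-\hat r|\le N-1$. Since $\hat r\ge1$, this implies $\min(r,\hat r)\ge r/N$. The mean value theorem for $x\mapsto x^{-\varepsilon}$ now gives $|\phi-\hat\phi|\le\eta N^3$. Therefore
$$
|\phi^2-\hat\phi^2|\le(2\phi\eta+\eta^2)N^6,\qquad
\hat\phi^2\le(\phi+\eta)^2N^6 . \tag{13}
$$

**Step 3: integration.** Definition (2) says that, for every $l$ and $i$,
$$
\int t_i\big(1-t_i\delta_i(l)\big)\,t^{\nu/2}F(t|l)\,\pi(dt)=0 .
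$$
Both $\hat\phi$ and $d-\delta$ depend only on $S$. By (9) and Fubini's theorem,
$$
\int\mathbb E_t\big[\hat\phi^2\langle u,v\rangle\big]\,\pi(dt)=0. \tag{14}
$$
Fubini's theorem applies because, by (11) and (13), the corresponding absolute integral is at most $C\int(\phi+\eta)^2d\pi<\infty$.

Let $J=\int\phi^2D\,d\pi$, which is finite. Multiply (10) by $\phi^2$, integrate, and subtract twice (14). Then use (13), (11) and (12):
$$
\begin{aligned}
J&\le2\int\mathbb E_t\big[(\phi^2-\hat\phi^2)\langle u,v\rangle\big]\,\pi(dt)\\
&\le C\int\big(\phi\eta\sqrt D+\eta^2\big)\,d\pi\\
&\le\tfrac12J+C\int\eta^2\,d\pi\ \le\ \tfrac12J+C\varepsilon .
\end{aligned}
$$
Thus $J\le C\varepsilon$.

As $\varepsilon\downarrow0$, we have $\phi\uparrow1/2$ pointwise, so monotone convergence gives $\int D\,d\pi=0$. In particular, $D(t)=0$ for some $t$. The density (9) is positive, so $d=\delta$ Lebesgue-almost everywhere. The two estimators therefore have the same risk at every $\Sigma$, and $\delta$ is admissible. $\blacksquare$
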